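\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ve}{\varepsilon}
\newcommand\eop{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Gumbel Limits for the Largest Eigenvalues of Growing Principal Minors of Deformed Gaussian Orthogonal Ensembles and Wishart Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the maximum of the largest eigenvalues of all $m\times m$ principal minors of a $p\times p$ Wishart matrix, and of a deformed Gaussian orthogonal ensemble with diagonal variance $\xi$. We prove that the maximum has Gumbel fluctuations, on an explicit scale, for every $\xi\ge0$ and every $m$ with $m\ln m=o(\ln p)$. When $\xi>2$, the scale depends on $\xi$ even as $m\to\infty$, although the first-order limit does not. For a Wishart matrix with sample size $n$ and $p\asymp n^\zeta$, the limit law holds if and only if the entries satisfy $P(|x_{11}|>s)=o(s^{-4-4\zeta}(\ln s)^{1+\zeta})$. For sub-exponential entries and fixed $m$ it holds when $\ln p=o(n^{1/3})$, and this range is optimal. The proofs use a decoupling inequality, local changes of measure and the Lindeberg method.
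\end{abstract}

\section{Introduction}

The extreme eigenvalues of the principal minors of a sample covariance matrix determine restricted isometry constants in compressed sensing and the null behavior of sparse principal component analysis. We are concerned with their fluctuations.

Let $X=(x_{ij})_{n\times p}$ have i.i.d.\ entries with mean $0$, variance $1$ and $\xi:=\Var(x_{11}^2)<\infty$. Put $W=X^TX$ and $[p]=\{1,\dots,p\}$. For $S\subset[p]$, let $W_S$ be the principal minor indexed by $S$, and let $\lambda_1$ denote the largest eigenvalue. Define
\begin{equation}
T_{n,p,m}=\max_{S\subset[p],\,|S|=m}\lambda_1(W_S).
\end{equation}
The entries of $(W-nI)/\sqrt n$ have the same covariances as those of the \emph{deformed Gaussian orthogonal ensemble} $Z=(z_{ij})_{p\times p}$. This is a symmetric matrix whose entries on and above the diagonal are independent, with $z_{ii}\sim N(0,\xi)$ and $z_{ij}\sim N(0,1)$ for $i<j$. The GOE is the case $\xi=2$. We set
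\begin{equation}
\tilde T_{p,m}=\max_{S\subset[p],\,|S|=m}\lambda_1(Z_S).
\end{equation}

Cai {\it et al.}~\cite{CJL} proved laws of large numbers for these statistics for Gaussian data and for $\xi\le2$, with $m$ fixed or $m=o((\ln p)^{1/3}/\ln\ln p)$. Hu {\it et al.}~\cite{HKF} gave bounds for more general entries. Dong {\it et al.}~\cite{DJPY} found the limit of $\tilde T_{p,m}/\sqrt{\ln p}$ for fixed $m$ and all $\xi>0$. They also showed that $\tilde T_{p,m}/(2\sqrt{m\ln(p/m)})\to1$ in probability, whatever the value of $\xi$, if $m\to\infty$ and $m=o(p)$.

Less is known about limiting distributions. Feng {\it et al.}~\cite{FTWY} obtained a Gumbel limit for $\tilde T_{p,m}$ when $\xi=2$ and $m$ is fixed. Jiang and Qi~\cite{JQ} treated $m=2$ and all $\xi\ge0$. They transferred their result to $T_{n,p,2}$ under the assumptions $Ex_{11}^6<\infty$ and $p=o(n^{1/7})$, and asked what the limit is for larger minors.

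We improve both theorems of \cite{JQ}. The size of the minors may now grow almost as fast as $\ln p$, for every $\xi$. In the Wishart case we find the necessary and sufficient tail condition in every polynomial dimension, and we reach exponentially large dimensions. The proofs do not use the results of \cite{JQ}, \cite{FTWY} or \cite{DJPY}.

Section \ref{main} states the results and discusses the method and some open problems. Section \ref{proofs} derives the theorems from a series of lemmas, which are proved in Section \ref{lemmas}.

\section{Main results}\label{main}

Throughout, $p\to\infty$ and $m$ may vary with $p$, subject to
\begin{equation}\label{range}
m\ge2,\qquad m\ln m=o(\ln p).
\end{equation}
For $0\le\xi\le2$ let $\gamma_k=\sqrt{4k+2\xi-4}$. For $\xi\ge2$ let $\gamma_1=\sqrt{2\xi}$ and
\[
\rho_k=\sqrt{\gamma_k^2+8-2\xi},\qquad \delta_k=\frac4{\gamma_k+\rho_k},\qquad \gamma_{k+1}=\gamma_k+\delta_k .
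\]
Up to a factor $\sqrt2$, the $\gamma_k$ are the constants of \cite{DJPY}. Define
\[
\theta_{p,m}=\begin{cases}
2m\sqrt{\ln p}/\gamma_m, & 0\le\xi\le2;\\[1mm]
\sqrt{(2\ln p)/\xi}\ \prod_{k=1}^{m-1}(1-\delta_k/\rho_k)^{-1}, & \xi\ge2.
\end{cases}
\]
The two sets of definitions agree at $\xi=2$. Let $b_{p,m}$ solve $P(\tilde T_{p,m}\le b_{p,m})=e^{-1}$. Write $\Lambda(x)=\exp(-e^{-x})$, and $\eta=(2+\sqrt\xi)/(\xi+\sqrt\xi)$ for $\xi>2$.

\begin{theorem}\label{goe}
Let $\xi\ge0$ and assume \eqref{range}. Then $\theta_{p,m}(\tilde T_{p,m}-b_{p,m})$ converges weakly to $\Lambda$, and
\[
b_{p,m}=\gamma_m\sqrt{\ln p}\,\Big[1+O\Big(\frac{\ln\ln p}{\ln p}\Big)\Big].
\]
If $m\to\infty$, then $\theta_{p,m}/\sqrt{m\ln p}\to\eta_\infty$. Here $\eta_\infty=1$ for $\xi\le2$, while for $\xi>2$,
\begin{equation}\label{etainf}
\eta_\infty=\frac2\xi\prod_{k\ge1}\Big(1-\frac{(\xi-2)\delta_k^2}{2\rho_k\gamma_k}\Big)^{-1}\in\Big(\frac2\xi,\eta\Big)\subset(0,1).
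\end{equation}
\end{theorem}

Thus the transition at $\xi=2$ disappears from the first-order limit as $m\to\infty$, but it remains in the fluctuations.

For $m=2$, $\theta_{p,2}$ is the scale used in \cite{JQ}. Their limit for $\xi>2$ is
\[
G_\xi(z)=\int_{\mathbb R}\exp\Big(-\tau-\eta e^{-z}\int_0^\tau s^{-1-\eta}(1-e^{-s})\,ds\Big)\,d\Lambda(y),\qquad \tau=e^{(y-z)/\eta}.
\]
This is consistent with Theorem \ref{goe}. In the variable $\tau$ the integrand is the derivative of $\exp\{-e^{-z}[\tau^{-\eta}+\eta\int_0^\tau s^{-1-\eta}(1-e^{-s})ds]\}$. Hence $G_\xi(z)=\exp(-\Gamma(1-\eta)e^{-z})$, a translate of $\Lambda$.

For Wishart matrices, let $p$ and $m$ depend on $n$, and consider the weak convergence
\begin{equation}\label{wlimit}
\theta_{p,m}\Big(\frac{T_{n,p,m}-n}{\sqrt n}-b_{p,m}\Big)\Rightarrow\Lambda .
\end{equation}
The constants are those of the deformed GOE with $\xi=\Var(x_{11}^2)$.

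\begin{theorem}\label{wishart}
Assume $p\to\infty$ and \eqref{range}.

\noindent (a) Let $\zeta>0$. If $p=O(n^\zeta)$ and
\begin{equation}\label{tail}
P(|x_{11}|>s)=o\big(s^{-4-4\zeta}(\ln s)^{1+\zeta}\big)\quad\mbox{as }s\to\infty,
\end{equation}
then \eqref{wlimit} holds. If $p\asymp n^\zeta$, then \eqref{tail} is also necessary for \eqref{wlimit}.

\noindent (b) Suppose $E\exp(c_0|x_{11}|^\alpha)<\infty$ for some $c_0>0$ and $\alpha\in(0,1]$. If $m^{15}(\ln p)^{4/\alpha-1}=o(n)$, then \eqref{wlimit} holds. For fixed $m$ this condition is optimal: whenever it fails, \eqref{wlimit} fails for some law having such an exponential moment.
\end{theorem}

A finite sixth moment therefore allows $p=O(n^{1/2})$, in place of $p=o(n^{1/7})$. When $p\asymp n$, the exact condition is $P(|x_{11}|>s)=o(s^{-8}\ln^2s)$. Under the sufficient conditions in (a) or (b), the Kolmogorov distance between $(T_{n,p,m}-n)/\sqrt n$ and $\tilde T_{p,m}$ tends to zero. The explicit centerings of \cite{JQ} and \cite{FTWY} thus apply to Wishart matrices under these conditions.

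We now describe the method. We do not compute the asymptotic number of large minors. We show that distinct clusters of large minors are nearly independent, and that their expected number decays at the exponential rate $\theta_{p,m}$. For $\xi<2$ the clusters are single minors. For $\xi=2$ we shift one minor together with its competitors. For $\xi>2$ each cluster is attached to one nearly maximal diagonal entry.

Several ideas come from earlier work. Barriers on sub-minors appear in \cite{FTWY}, and the nested optimizers for $\xi>2$ in \cite{DJPY}. The constraints in Lemma \ref{opt} are those of the generalized random energy model \cite{Derrida}. The Lindeberg method with a smoothed maximum is used in \cite{Chatterjee,CCK}. Our treatment of large entries combines a decomposition as in \cite{DY} with a sparse mixture calculation as in \cite{Ingster}.

Three questions remain open. First, our estimates lose factors $(\ln p)^{O(m)}$, so we do not know the limit law beyond \eqref{range}. Second, we identify the centering as a quantile and not in closed form. Third, we do not expect the power $m^{15}$ in (b) to be optimal.

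\section{The proofs of main results}\label{proofs}

\subsection{Proof of Theorem \ref{goe}}

Write $L=\ln p$, $T=\tilde T_{p,m}$, $\theta=\theta_{p,m}$, $b=b_{p,m}$ and $F(t)=P(T\le t)$. Condition \eqref{range} gives
\[
\ve:=\frac{m\ln L}{L}\to0 .
\]
The letters $c,C$ denote positive constants independent of $p$ and $m$. The factor $L^{Cm}=p^{C\ve}$ absorbs $m!$, $4^m$ and any fixed power of $L$. We have $\gamma_m\asymp\sqrt m$ and $\theta\asymp\sqrt{mL}$; for $\xi>2$ see Lemma \ref{rec}.

Elements of $[p]$ are called vertices, and $\lambda(A)=\lambda_1(Z_A)$. For a vector $v$, let $v_A$ be its restriction to $A$, extended by zero, and put
\[
H(v)=v^TZv,\qquad V(v)=\Var\,H(v)=2|v|^4+(\xi-2)\sum_iv_i^4 .
\]
A positive sequence $t$ is \emph{critical} if $t^2=(\gamma_m^2+O(\ve))L$. Adding $O(1/\theta)$ preserves this property. Given a critical $t$, an $m$-set $S$ is \emph{high} if $\lambda(S)>t$. A set $D$ is \emph{$\kappa$-tame} if
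\[
\lambda(A)\le\sqrt{(\gamma_{|A|}^2+\kappa)L}\quad\mbox{for all nonempty }A\subset D.
\]
The event $\max|z_{ij}|>L$ has probability at most $e^{-cL^2}$, which is $o(p^{-Cm})$ for every $C$. We disregard it, and we condition only on blocks whose entries are bounded by $L$.

\begin{lemma}\label{crit}
Suppose $b$ is critical. Let $N=N_p\ge0$ be nonincreasing functions such that, for all critical $s\le t$ and each fixed $x>0$,
\begin{align}
&N(t+x/\theta)=(e^{-x}+o(1))N(t)+o(1),\label{N1}\\
&1-F(t)\le N(t)+o(1),\label{N2}\\
&[N(s)-N(t)]F(s)-o(1)\le F(t)-F(s)\le[N(s)-N(t)]F(t)+o(1).\label{N3}
\end{align}
Then $\theta(T-b)\Rightarrow\Lambda$.
\end{lemma}

\begin{lemma}\label{sub}
Let $\xi<2$, and let $t_0$ solve $\binom pmP(\lambda([m])>t_0)=1$. Then $t_0$ is critical and $\theta(T-t_0)\Rightarrow\Lambda$.
\end{lemma}

\begin{lemma}\label{loc}
Let $\xi\ge2$. There is $\kappa_0>0$ such that, for $\ve\le\kappa\le\kappa_0$, all sets of size at most $m$ are $\kappa$-tame except with probability $L^{Cm}p^{-c\kappa}$. Moreover, $T\ge\sqrt{(\gamma_m^2-C\ve)L}$ with probability tending to one. In particular, $b$ is critical.
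\end{lemma}

\begin{lemma}\label{dec}
Let $\xi\ge2$. There are $\kappa_*,c_*>0$ such that the following hold for every critical $t$ and all large $p$.

\noindent (a) Condition on $Z_{A_1}$ and $Z_{A_2}$, where $A_1,A_2$ are disjoint, nonempty and $\kappa_*$-tame. Then some high set contains $A_1\cup A_2$ with probability at most $p^{-c_*}$.

\noindent (b) Condition on $Z_D$, where $1\le|D|\le m$ and $D$ is $\kappa_*$-tame. For $y\ge t$, let $\mathcal C$ be the event that some $m$-set $S\ne D$ meeting $D$ has $\lambda(S)>y$. Then $P(\mathcal C\mid Z_D,Z_{D^c})$, as a function of $Z_{D^c}$, has variance at most $p^{-c_*}$.
\end{lemma}

An $m$-set $S$ is a \emph{peak} if $\lambda(S)>\lambda(S')$ for every other $m$-set $S'$ meeting $S$. Distinct peaks are disjoint.

\begin{lemma}\label{two}
Let $\xi=2$, and let $N(t)$ be the expected number of peaks with $\lambda(S)>t$. Then \eqref{N1} holds. The expected number of peaks that are not $\kappa_*$-tame tends to zero.
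\end{lemma}

For $\xi>2$ put $\ve_1=\sqrt\ve$. Call $i$ \emph{big} if $z_{ii}\ge z_0:=\gamma_1\sqrt{(1-\ve_1)L}$, so that $pP(i\mbox{ is big})\le p^{\ve_1}$. Let $M_i$ be the maximum of $\lambda(S)$ over the $m$-sets containing $i$.

\begin{lemma}\label{super}
Let $\xi>2$ and $N(t)=pP(1\mbox{ is big},\,M_1>t)$. Then \eqref{N1} holds. For every critical $t$, with probability tending to one, each high set contains a big vertex.
\end{lemma}

We now prove Theorem \ref{goe}. The claims about $\eta_\infty$ are immediate for $\xi\le2$, and they are part of Lemma \ref{rec} for $\xi>2$. The formula for $b$ says that $b$ is critical. For $\xi<2$, Lemma \ref{sub} gives $\theta(b-t_0)\to0$, and the theorem follows.

Let $\xi\ge2$. By Lemmas \ref{crit}, \ref{loc}, \ref{two} and \ref{super}, it remains to check \eqref{N2} and \eqref{N3}. Let $T^D$ be the maximum of $\lambda(S)$ over $m$-sets disjoint from $D$. The maximizer of $\lambda(S)$ is almost surely unique and is uniformly distributed. Hence $0\le P(T^D\le u)-F(u)\le m^2/p$ for all $u$. In the setting of Lemma \ref{dec}(b), the Cauchy--Schwarz inequality gives
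\begin{equation}\label{factor}
\big|P(\mathcal C,\,T^D\le u\mid Z_D)-P(\mathcal C\mid Z_D)F(u)\big|\le p^{-c}.
\end{equation}
The same holds for the complement of $\mathcal C$ and for differences of two nested events of this form.

{\it The case $\xi=2$.} The maximizer is a peak, which gives \eqref{N2}. Put
\[
\Sigma(u)=\sum_SP\big(S\mbox{ is a peak},\ s<\lambda(S)\le t,\ T^S\le u\big).
\]
Then $\Sigma(s)\le F(t)-F(s)\le\Sigma(t)$. Discard the peaks that are not $\kappa_*$-tame, and apply \eqref{factor} with $D=S$ and $y=\lambda(S)$. By \eqref{onetail} below, $\sum_SP(\lambda(S)>s)\le L^{Cm}$. Therefore $\Sigma(u)=[N(s)-N(t)]F(u)+o(1)$, which proves \eqref{N3}.

{\it The case $\xi>2$.} Lemma \ref{super} gives \eqref{N2}. Put
\[
\Sigma(u)=\sum_iP\big(i\mbox{ is big},\ s<M_i\le t,\ T^{\{i\}}\le u\big).
\]
The expected number of vertices that are not $\kappa_*$-tame is at most $p^{-\kappa_*/(2\xi)}$. So \eqref{factor} and $p^{\ve_1-c}\to0$ give $\Sigma(u)=[N(s)-N(t)]F(u)+o(1)$. Lemma \ref{super} also shows that $F(t)-F(s)\le\Sigma(t)+o(1)$.

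If a vertex is counted in $\Sigma(s)$, then $s<T\le t$ and the vertex lies in the maximizer. So at most $m$ vertices are counted. If two are counted, some set with $\lambda(S)>s$ contains two big vertices. By Lemmas \ref{loc} and \ref{dec}(a), this has probability at most $p^{-c}+p^{2\ve_1-c_*}=o(1/m)$. Hence $\Sigma(s)\le F(t)-F(s)+o(1)$, and \eqref{N3} follows. \eop

\subsection{Proof of Theorem \ref{wishart}}

For a symmetric $p\times p$ matrix $M$ and $\beta>0$, put
\[
T(M)=\max_{|S|=m}\lambda_1(M_S),\qquad \Psi_\beta(M)=\frac1\beta\ln\sum_{|S|=m}\tr e^{\beta M_S}.
\]
Since $\sum_S\tr e^{2\beta M_S}\le e^{\beta T(M)}\sum_S\tr e^{\beta M_S}$, we have
\begin{equation}\label{sandwich}
2\Psi_{2\beta}(M)-\Psi_\beta(M)\le T(M)\le\Psi_\beta(M)\le T(M)+2mL/\beta .
\end{equation}
Let $\hat W=(W-nI)/\sqrt n$. For a large level $a$, let $y$ have the law of $x_{11}$ given $|x_{11}|\le a$. Let $\hat W'$ be defined like $\hat W$ from i.i.d.\ copies of $y$, and put $e_a=E(x_{11}^4;|x_{11}|>a)$.

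\begin{lemma}\label{soft}
If $\beta/(m\theta)\to\infty$, then $\theta(\Psi_\beta(Z)-T(Z))\to0$ in probability.
\end{lemma}

\begin{lemma}\label{lind}
Let $\beta\ge\theta$ and $\tau=\beta/\sqrt n\le1/m$. Let $U$ be $\Psi_\beta$ or $2\Psi_{2\beta}-\Psi_\beta$, and let $g$ be bounded with three bounded derivatives. Uniformly over deterministic symmetric $M_0$,
\begin{align*}
&\big|Eg\big(\theta(U(M_0+\hat W')-b)\big)-Eg\big(\theta(U(M_0+Z)-b)\big)\big|\\
&\qquad\le C_g\Big[\Big(\frac{\beta m\sqrt n}{a^2}+\beta^2m^4\Big)e_a+\frac{(\beta m)^3}{\sqrt n}\,E\big((1+y^6)e^{4\tau y^2}\big)\big(Ee^{4\tau y^2}\big)^m\Big].
\end{align*}
\end{lemma}

\begin{lemma}\label{boost}
There are $K,c>0$ such that, uniformly over $d\in[0,\infty)^p$ with $\max_id_i\ge K\sqrt L$,
\[
P\big(T(Z+\diag(d))\ge\sqrt{(\gamma_m^2+c)L}\,\big)\to1 .
\]
\end{lemma}

We also need a bound for large entries. Let $u\to\infty$ and $q=P(x_{11}^2>2u\sqrt n)$. Then $nq\to0$, because $Ex_{11}^4<\infty$. By Chebyshev's inequality, the event $\{x_{k1}^2>2u\sqrt n,\ \sum_{j\ne k}x_{j1}^2\ge n-u\sqrt n\}$ has probability at least $q/2$. Bonferroni's inequality gives $P(\hat W_{11}>u)\ge nq/4$. The columns are independent, so
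\begin{equation}\label{jump}
P(T(\hat W)>u)\ge1-\exp\Big(-\frac{np}4P(x_{11}^2>2u\sqrt n)\Big).
\end{equation}

{\it Part (b).} Take $a=(K\ln(np))^{1/\alpha}$ with $K$ large. Then $e_a\le n^{-10}$, and $\hat W=\hat W'$ with probability tending to one under the obvious coupling. Take $\beta=\omega m\theta$, where $\omega\to\infty$ slowly. The hypothesis gives
\[
(\beta m)^3/\sqrt n\to0,\qquad m\tau\to0,\qquad \tau a^{2-\alpha}\to0.
\]
Thus $4\tau y^2\le c_0|y|^\alpha/2$. It follows that $E((1+y^6)e^{4\tau y^2})\le C$ and $Ee^{4\tau y^2}\le1+C\tau$, so the bound in Lemma \ref{lind} tends to zero.

By Lemma \ref{soft} and Theorem \ref{goe}, $\theta(U(Z)-b)\Rightarrow\Lambda$ for both choices of $U$. The same is then true of $\theta(U(\hat W')-b)$, and \eqref{sandwich} yields \eqref{wlimit}.

For optimality, fix $m$ and suppose $L^{4/\alpha-1}\ge\delta n$ along a subsequence, with $\delta>0$. Given $c_1>0$, choose a symmetric law with variance one, $\xi\le3$ and $P(|x_{11}|>s)=\exp(-c_1s^\alpha)$ for all large $s$. Then $b\le K\sqrt L$ for large $p$, with $K$ depending only on $m$. Apply \eqref{jump} with $u=2K\sqrt L$. Since $(nL)^{\alpha/4}\le\delta^{-\alpha/4}L$, the right side tends to one if $c_1$ is small. Hence \eqref{wlimit} fails.

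{\it Part (a): a reduction.} Assume $p=O(n^\zeta)$ and the weaker tail bound
\begin{equation}\label{weak}
P(|x_{11}|>s)\le s^{-4-4\zeta}(\ln s)^C\quad\mbox{for large }s.
\end{equation}
Take $a=n^{1/4-\delta}$, with $\delta>0$ small in terms of $\zeta$, and put $q=P(|x_{11}|>a)$. Generate $X$ from a matrix $X'$ of copies of $y$ by replacing each entry, independently with probability $q$, by a variable with the law of $x_{11}$ given $|x_{11}|>a$. Let $d_i$ be $n^{-1/2}$ times the largest square of a new entry in column $i$, or $0$ if there is none. The $d_i$ are i.i.d.\ and independent of $X'$.

Both $np^2q^2$ and $pn^2q^2$ tend to zero. So, with probability tending to one, no two new entries share a row or a column, and all entries are at most $n^{1/4}(\ln n)^C$ in absolute value. On this event every entry of $\hat W-\hat W'-\diag(d)$ is $O(n^{-\delta/2})$.

Take $\beta=mL\theta\ln n$, which is at most a power of $\ln n$. We have $m\tau a^2\to0$, $Ey^6\le Ca^2$ and $e_a\le n^{-\zeta(1-4\delta)+o(1)}$. So the bound in Lemma \ref{lind} again tends to zero. Apply it conditionally on $d$, with $M_0=\diag(d)$, and use the last two inequalities in \eqref{sandwich}. With $d$ independent of $Z$, we obtain
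\begin{equation}\label{reduce}
Eg\big(\theta(T(\hat W)-b)\big)-Eg\big(\theta(T(Z+\diag(d))-b)\big)\to0 .
\end{equation}

{\it Sufficiency.} If $\xi=0$, then $|x_{11}|=1$ and $d=0$. Let $\xi>0$. The function $p/(\ln p)^{1+\zeta}$ is eventually increasing, so \eqref{tail} gives $npP(x_{11}^2>\sqrt{\xi nL}/2)\to0$. We may therefore replace $d_i$ by $\tilde d_i=d_iI(d_i\le\sqrt{\xi L}/2)$.

For small $\delta$, $P(\tilde d_i\ne0)\le nq\le Cp^{-3/4}$. The likelihood ratio of $(z_{ii}+\tilde d_i)_{i\le p}$ with respect to $(z_{ii})_{i\le p}$ has second moment
\[
\big(Ee^{\tilde d_1\tilde d_2/\xi}\big)^p\le\big(1+Cp^{-3/2}p^{1/4}\big)^p\to1 .
\]
Thus the total variation distance between $Z+\diag(d)$ and $Z$ tends to zero. Now \eqref{reduce} and Theorem \ref{goe} give \eqref{wlimit}.

{\it Necessity.} Let $p\asymp n^\zeta$ and assume \eqref{wlimit}. Since $b\le C\ln n$, inequality \eqref{jump} with $u=2b$ gives $npP(x_{11}^2>C\sqrt n\ln n)\to0$. This implies \eqref{weak}, and hence \eqref{reduce}. By Lemma \ref{boost}, we must have $P(\max_id_i\ge K\sqrt L)\to0$. Equivalently, $npP(x_{11}^2\ge K\sqrt{nL})\to0$. As $L=\zeta\ln n+O(1)$, monotonicity of the tail gives \eqref{tail}. \eop

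\section{Proofs of technical lemmas}\label{lemmas}

For each $k\le m$, fix a permutation-invariant $L^{-10}$-net of the unit sphere of $\mathbb R^k$ with at most $L^{Cm}$ points. Replacing a unit vector $v$ on at most $m$ vertices by a nearest net vector changes each $H(v_A)$ by at most $L^{-7}$. Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$.

For $\xi\le2$ and a unit vector $v\in\mathbb R^k$,
\begin{equation}\label{var}
V(v)=\sigma_k^2-(2-\xi)\sum_i(v_i^2-1/k)^2,\qquad \sigma_k^2:=\frac{\gamma_k^2}{2k}=2-\frac{2-\xi}k .
\end{equation}
Using the flat vector for the lower bound and the net for the upper bound, we get, if $\sigma_k>0$,
\begin{equation}\label{onetail}
\bar\Phi(t/\sigma_k)\le P_k(t):=P(\lambda([k])>t)\le L^{Cm}\bar\Phi(t/\sigma_k),\qquad 0<t\le C\sqrt{mL}.
\end{equation}

For $\xi\ge2$ we need two deterministic lemmas. They concern
\[
f_\ell(\mu)=\max_{0\le u\le1}\Big\{(1-u)\mu+\sqrt{2\ell\,[\xi u^2+4u(1-u)]}\Big\},\qquad \ell>0 .
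\]
This function is nondecreasing in $\mu$ and $\ell$, and $f_\ell(\mu)\ge\mu$. Let $h$ be the $(m-1)$-fold iterate of $f_1$.

\begin{lemma}\label{rec}
Let $\xi\ge2$. Then $\gamma_{k+1}=f_1(\gamma_k)$, $\gamma_{k+1}^2-\gamma_k^2\ge4$ and $\gamma_k^2=4k+O(\ln(k+1))$. Moreover:

\noindent (a) There is $c_0>0$ such that, if $\mu=(\gamma_k^2+a_0)^{1/2}$, $\ell_j=1+a_j$ and $\sum_{j=0}^r|a_j|\le c_0$, then
\[
\big(f_{\ell_r}\circ\dots\circ f_{\ell_1}(\mu)\big)^2=\gamma_{k+r}^2+\sum_{j=0}^rK_ja_j,\qquad c\le K_j\le C,
\]
uniformly in $k\ge1$ and $r\ge0$.

\noindent (b) $\theta h'(\gamma_1)=\sqrt{2L/\xi}$ and $h'(\gamma_1)\asymp m^{-1/2}$. Near $\gamma_1$, $h'(\mu)=h'(\gamma_1)(1+O(|\mu-\gamma_1|))$ uniformly in $m$.

\noindent (c) If $\xi>2$, there is $c'>0$ such that $f_{1+(1+c')s}(\gamma_1\sqrt{1-s})^2\le\gamma_2^2-cs$ for small $s>0$. Also, $\theta/\sqrt{mL}\to\eta_\infty$ as $m\to\infty$, and \eqref{etainf} holds.
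\end{lemma}

\noindent{\it Proof.} The expression defining $f_\ell$ is concave in $u$. Let $\ell$ be near $1$ and $\mu\ge\gamma_1-c$. Put $\rho=\sqrt{\mu^2+2\ell(4-\xi)}$ and $\delta=4\ell/(\mu+\rho)$, so that $\rho=\mu+(4-\xi)\delta/2$. The $u$-derivative vanishes at $u=\delta/\rho\in(0,1)$, and we find
\[
f_\ell(\mu)=\mu+\delta,\qquad \partial_\mu f=1-\frac\delta\rho,\qquad \partial_\ell f=\frac2\rho,
\]
\[
f^2-\mu^2=4\ell+\frac{\xi-2}2\delta^2,\qquad \frac{\partial(f^2)}{\partial(\mu^2)}=1-\frac{(\xi-2)\delta^2}{2\rho\mu}.
\]
The first assertions follow. The last derivative lies in $[c,1]$ and equals $1-O(\mu^{-4})$, and its logarithm has $\mu^2$-derivative $O(\mu^{-6})$. Also $\partial_\ell(f^2)\asymp1$. Each step increases $\mu^2$ by at least $4\ell$, so the products in the chain rule converge uniformly. This proves (a) and (b).

The $s$-derivative at $0$ of $f_{1+(1+c')s}(\gamma_1\sqrt{1-s})$ is $(1+c'-1/\eta)/\sqrt2$. It is negative for small $c'$, because $\eta<1$.

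Finally, $2\theta_{p,k}/(\gamma_k\sqrt L)$ is the product in \eqref{etainf} truncated at $k-1$. It increases strictly from $2/\xi$ to $\eta_\infty$. The sequence $2\theta_{p,k}/(\rho_{k-1}\sqrt L)$ has the same limit and equals $\eta$ at $k=2$. It decreases strictly, since the ratio of consecutive terms is
\[
\frac{\rho_{k-1}}{\rho_k-\delta_k}=\frac{\gamma_k-(\xi-2)\delta_{k-1}/2}{\gamma_k-(\xi-2)\delta_k/2}<1 .
\]
This proves (c). \eop

\begin{lemma}\label{opt}
Let $\xi\ge2$. Let $u_0\ge0$ and $u_1\ge\dots\ge u_r\ge0$ have sum one. Put $U_j=u_0+\dots+u_j$ and $s_j=(\xi u_j^2+4u_jU_{j-1})^{1/2}$. Let $\ell_j>0$, and suppose that
\begin{equation}\label{budget}
\tfrac12(x_1^2+\dots+x_j^2)\le\ell_1+\dots+\ell_j,\qquad 1\le j\le r.
\end{equation}
(a) If $\ell_1\ge\dots\ge\ell_r$, then $\mu u_0+\sum_js_jx_j\le f_{\ell_r}\circ\dots\circ f_{\ell_1}(\mu)$.

\noindent (b) If $u_0=0$, $\ell_2<(1+4/\xi)\ell_1$ and $\ell_2\ge\dots\ge\ell_r$, then $\sum_js_jx_j\le f_{\ell_r}\circ\dots\circ f_{\ell_2}(\gamma_1\sqrt{\ell_1})$.
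\end{lemma}

\noindent{\it Proof.} By continuity we may assume $\xi>2$. Consider a maximizer $(u,x)$ of the left side. By induction on $r$ we may assume $u_r>0$. Then all $x_j$ are positive and the last constraint in \eqref{budget} is tight. Moving a small amount between $x_j^2$ and $x_{j+1}^2$ shows that $s_{j+1}/x_{j+1}\le s_j/x_j$, with equality if constraint $j$ is slack.

If constraint $j<r$ is tight, then $u_j>u_{j+1}$. Indeed, tightness gives $x_j^2\ge2\ell_j$ and $x_{j+1}^2\le2\ell_{j+1}$, so $s_{j+1}^2/s_j^2\le\ell_{j+1}/\ell_j$. On the other hand, $u_j=u_{j+1}$ would give $s_{j+1}^2/s_j^2=1+4u_j^2/s_j^2$. This exceeds $1$, and it equals $1+4/\xi$ when $j=1$ in (b).

Suppose that $i+1,\dots,k-1$ is a maximal nonempty run of slack constraints. On the block $i<j\le k$, $x_j$ is proportional to $s_j$. The contribution of the block is
\[
\Big(2\sum_{i<j\le k}\ell_j\Big)^{1/2}\Big(2U_k^2-2U_i^2+(\xi-2)\sum_{i<j\le k}u_j^2\Big)^{1/2}.
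\]
Move a small mass from $u_k$ to $u_{i+1}$, and keep $x_j$ proportional to $s_j$ on the block with the same sum of squares. By the previous paragraph the ordering is preserved. The constraints still hold, the other terms are unchanged, and the displayed quantity increases. This is a contradiction.

Hence $x_j=\sqrt{2\ell_j}$ for all $j$. Put $h_j=\mu u_0+\sum_{i\le j}s_ix_i$. Taking $u=u_j/U_j$ in the definition of $f$ gives $h_j/U_j\le f_{\ell_j}(h_{j-1}/U_{j-1})$ when $U_{j-1}>0$. If $u_0=0$, then $h_1/U_1=\gamma_1\sqrt{\ell_1}\le f_{\ell_1}(\mu)$. Iterating completes the proof. \eop

Lemma \ref{opt} is used as follows. Let $A$ be a possibly empty set, and let $i_1,\dots,i_r$ be distinct vertices outside $A$, with $|A|+r\le m$. Let $w$ be a net vector on $A\cup\{i_1,\dots,i_r\}$ such that $u_j=w_{i_j}^2$ is nonincreasing, and put $u_0=|w_A|^2$. Adding the vertices one at a time gives
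\begin{equation}\label{incr}
H(w)=H(w_A)+\sum_{j=1}^rs_jX_j,\qquad H(w_A)\le u_0\lambda(A).
\end{equation}
The $X_j$ are independent standard normal variables, independent of $Z_A$; we put $X_j=0$ if $s_j=0$. A Chernoff bound gives
\begin{equation}\label{chi}
P\Big(\tfrac12\sum_{i\le j}X_i^2\ge yL\Big)\le L^{Cm}p^{-y},\qquad 0\le y\le2m.
\end{equation}
Let $\mathcal E(A,\kappa)$ be the event that $\frac12\sum_{i\le j}X_i^2\le(j+\kappa)L$ for all such tuples, all such $w$ and all $j$. It is independent of $Z_A$. The first $j$ variables involve only $i_1,\dots,i_j$, so
\begin{equation}\label{Eevent}
P(\mathcal E(A,\kappa)^c)\le L^{Cm}p^{-\kappa},\qquad 0<\kappa\le1 .
\end{equation}
On $\mathcal E(A,\kappa)$, Lemma \ref{opt} applies with $x_j=X_j/\sqrt L$ and $(\ell_j)=(1+\kappa,1,\dots,1)$.

\medskip
\noindent{\it Proof of Lemma \ref{crit}.} Taking $s=b$ and $t=b+1/\theta$ in \eqref{N1} and \eqref{N3} shows that $N(b)$ is bounded. Pass to a subsequence along which $N(b)\to a$ and $F(b+x/\theta)\to G(x)$ for all real $x$. By \eqref{N1}, $N(b+x/\theta)\to ae^{-x}$. By \eqref{N3}, $G$ is locally Lipschitz and $G'=ae^{-x}G$. By \eqref{N2}, $G(\infty)=1$. Hence $G(x)=\exp(-ae^{-x})$, and $G(0)=e^{-1}$ forces $a=1$. \eop

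\noindent{\it Proof of Lemma \ref{sub}.} {\it Step 1: the tail of one minor.} By \eqref{onetail}, $t_0$ is critical. Let $k=m$, or $k=m-1\ge2$. Ehrhard's inequality \cite{Ehrhard} implies that $\Phi^{-1}(P(Y\le t))$ is concave in $t$ whenever $Y$ is a convex function of a Gaussian vector. So $\psi(t)=\bar\Phi^{-1}(P_k(t))$ is concave.

For $t\asymp\sqrt{mL}$, \eqref{onetail} gives $\psi(t)=(t/\sigma_k)(1+O(\ln L/L))$. Comparing with chords on both sides of $t$ gives $\psi'(t)=\sigma_k^{-1}(1+O(\ln L/L))$. Therefore
\begin{equation}\label{hazard}
-\frac d{dt}\ln P_k(t)=\frac t{\sigma_k^2}\Big(1+O\Big(\frac{\ln L}L\Big)\Big)
\end{equation}
almost everywhere in this range. From now on let $t=t_0+x/\theta$, with $x$ fixed. Then $\binom pmP_m(t)\to e^{-x}$.

{\it Step 2: flatness of the eigenvector.} Let $S=[m]$. Call an event negligible if its intersection with $\{\lambda(S)>t\}$ has probability $o(P_m(t))$. Let $v$ be the top eigenvector of $Z_S$ and $w$ a nearest net vector. Put $u_i=w_i^2$ and $\nu_A=V(w_A)/V(w)$.

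For a fixed net vector, $H(w_A)-\nu_AH(w)$ is independent of $H(w)$ and has variance $V(w)\nu_A(1-\nu_A)$. Take a union bound over the net and over $A$, using \eqref{var}. For a large constant $K$, outside a negligible event,
\begin{equation}\label{flat}
\sum_i\Big(u_i-\frac1m\Big)^2\le\frac{K\ln L}L,\qquad |H(w_A)-\nu_AH(w)|^2\le KV(w)\nu_A(1-\nu_A)\,m\ln L
\end{equation}
for all $A\subset S$.

We claim that also $\min_iu_i\ge0.59/m$ outside a negligible event. For $m\le L^{1/3}$ this follows from \eqref{flat}, so let $m>L^{1/3}$.

Suppose $\lambda(S)>t$ and another eigenvalue lies outside $[-t/10,t/10]$. Then $H(v)\pm H(v')/10>1.01\,t$ for some orthonormal $v,v'$ and some sign. For a fixed pair this variable has variance at most $2.02$. The event thus has probability at most $L^{Cm}e^{-1.01t^2/4}$, and it is negligible. Off it, $z_{ii}\ge-t/10$, and the second eigenvalue of $Z_{S\setminus i}$ is at most $t/10$ by interlacing.

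Testing $Z_{S\setminus i}$ on $v_{S\setminus i}$ gives, for every $\xi$,
\begin{equation}\label{remove}
\lambda(S\setminus i)\ge\lambda(S)-\frac{v_i^2}{1-v_i^2}\,(\lambda(S)-z_{ii}).
\end{equation}
Put $\delta_*=t/m$. If $v_i^2<0.6/m$, it follows that $\lambda(S\setminus i)>t-0.7\delta_*$.

Condition on $Z_{S\setminus i}$, with eigenvalues $\mu_1=t-\delta$ and $\mu_j\le t/10$ for $j\ge2$, where $0<\delta\le\delta_*$. By the Schur complement formula, $\lambda(S)>t$ if and only if $z_{ii}+\sum_jg_j^2/(t-\mu_j)>t$, where the $g_j$ are independent standard normal variables. Chernoff's bound with parameter $(1-1/L)\delta/2$ shows that this has probability at most
\[
C\sqrt L\,e^{-J(\delta)},\qquad J(\delta):=\frac{\delta t}2-\frac{\xi\delta^2}8 .
\]
Conversely, if $\mu_1\ge t-\delta_*$, then the event $\{z_{ii}\ge\xi\delta_*/2,\ g_1^2>\delta_*(t-\xi\delta_*/2)\}$ forces $\lambda(S)>t$. Its probability is at least $L^{-C}e^{-J(\delta_*)}$.

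Put $\varphi(\delta)=\ln P_{m-1}(t-\delta)-J(\delta)$. We have just shown that $P_m(t)\ge L^{-C}e^{\varphi(\delta_*)}$. By \eqref{hazard} and $\ln L/L=o(1/m)$,
\[
\varphi'(\delta)=\frac{2-\xi}4(\delta_*-\delta)+o(\delta_*),\qquad 0\le\delta\le\delta_* .
\]
Hence $\varphi(\delta)\le\varphi(\delta_*)-cL/m$ for $0\le\delta\le0.71\delta_*$. Split $[0,0.7\delta_*]$ into $O(L)$ intervals of length $1/t$, and include the event $\mu_1\ge t$ with the first interval. Summing over the intervals and over $i$, the remaining probability is at most $mL^Ce^{-cL/m}P_m(t)=o(P_m(t))$. This proves the claim.

{\it Step 3: Poisson approximation.} Let $|A|=k$ with $1\le k<m$, and put $U_A=\sum_{i\in A}u_i$. By \eqref{var} and \eqref{flat}, $m\nu_A\le mU_A^2+o(1)$. If $k\le0.9m$, then \eqref{flat} and the Cauchy--Schwarz inequality give $mU_A^2\le0.95k$. If $k>0.9m$, then $U_A\le1-0.59(m-k)/m$, so $mU_A^2\le k-0.1(m-k)$. In both cases
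\[
G_A:=k-m\nu_A\ge c\min(k,m-k),\qquad m\nu_A(1-\nu_A)\le CG_A .
\]
We have $H(w)^2/V(w)\ge2(m-o(1))L$ and $m(1-\nu_A)=m-k+G_A$. The second bound in \eqref{flat} therefore gives
\begin{equation}\label{good}
H(w)-H(w_A)\ge\sqrt{2(m-k+c)L\,[V(w)-V(w_A)]}>0 .
\end{equation}

Call an $m$-set good if it is high and some net vector on it satisfies \eqref{good} for all nonempty proper subsets $A$. We have shown that the expected number of high sets that are not good tends to zero.

Let $S'$ be an $m$-set with $S'\cap S=A$ of size $k<m$. For a fixed $w$ on $S'$, the left side of \eqref{good} is independent of $Z_S$ and has variance $V(w)-V(w_A)$. So $P(S'\mbox{ is good}\mid Z_S)\le L^{Cm}p^{-(m-k+c)}$.

We apply the Chen--Stein bound \cite{AGG}. For indicators $I_S$ with total mean $\mu$, each independent of those outside its neighborhood $\mathcal N_S$, it states that
\[
\Big|P\Big(\sum_SI_S=0\Big)-e^{-\mu}\Big|\le\sum_S\sum_{S'\in\mathcal N_S}EI_S\,EI_{S'}+\sum_S\sum_{S'\in\mathcal N_S\setminus\{S\}}E(I_SI_{S'}).
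\]
Let $I_S$ indicate that $S$ is good, and let $\mathcal N_S$ consist of the $m$-sets meeting $S$. The right side is $O(m^2/p+L^{Cm}p^{-c})$, and $\mu\to e^{-x}$. Hence $F(t)\to\Lambda(x)$. \eop

\noindent{\it Proof of Lemma \ref{loc}.} On $\mathcal E(\emptyset,c\kappa)$, with $c$ small, Lemmas \ref{opt}(b) and \ref{rec}(a) show that all sets of size at most $m$ are $\kappa$-tame. The first claim follows from \eqref{Eevent}.

For the lower bound, split the vertices into $m$ groups of nearly equal size and choose one vertex from each group in turn. Put $\ell=1-C\ln L/L$. The maximum of $\lfloor p/m\rfloor-1$ independent standard normal variables exceeds $\sqrt{2\ell L}$, except with probability $e^{-L^2}$. So we can choose a first vertex with $z_{ii}\ge\gamma_1\sqrt{\ell L}$.

Suppose the current set has top eigenvalue $\mu\sqrt L$ and unit eigenvector $v$. Let $u$ attain the maximum in $f_\ell(\mu)$. For $j$ in the next group, the variables $H(\sqrt{1-u}\,v+\sqrt u\,e_j)$ are conditionally independent and normal, with mean $(1-u)\mu\sqrt L$ and variance $\xi u^2+4u(1-u)$. The best $j$ gives a top eigenvalue of at least $f_\ell(\mu)\sqrt L$. By Lemma \ref{rec}(a), the final set has $\lambda(S)^2\ge(\gamma_m^2-C\ve)L$. \eop

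The same construction can start from a prescribed vertex with diagonal entry $\mu\sqrt L$, for $\mu$ in a fixed small neighborhood of $\gamma_1$. Except with probability $me^{-L^2}$, it produces an $m$-set containing that vertex with
\begin{equation}\label{greedy}
\lambda(S)\ge\sqrt{(h(\mu)^2-C\ve)L}.
\end{equation}

\noindent{\it Proof of Lemma \ref{dec}.} (a) We prove the bound $p^{-c_2}$, with $c_2>0$ independent of $\kappa_*\le1$. Let $k_i=|A_i|$, and assume $k=k_1+k_2\le m$. Put $\mu_i=(\gamma_{k_i}^2+1)^{1/2}$ and $y=(\gamma_k^2-1)^{1/2}$. Then $y^2-\mu_1^2\ge2k_2$ and $y^2-\mu_2^2\ge2k_1$. So
\[
(y-\mu_1)(y-\mu_2)\ge k_1k_2/y^2\ge c .
\]
By a net argument, the block $(z_{ij})_{i\in A_1,j\in A_2}$ has operator norm at most $\sqrt{cL}$, except with probability $L^{Cm}p^{-c/2}$. In that case $\lambda(A_1\cup A_2)\le y\sqrt L$.

Now work on $\mathcal E(A_1\cup A_2,c'')$, with $c''$ a small constant. Lemmas \ref{opt}(a) and \ref{rec}(a) give $\lambda(S)\le\sqrt{(\gamma_m^2-c)L}$ for all $m$-sets $S\supset A_1\cup A_2$. No such set is high, and \eqref{Eevent} finishes the proof.

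(b) Put $g=P(\mathcal C\mid Z_D,Z_{D^c})$. For $i\in D^c$, let $g^{(i)}$ be obtained by resampling the entries $z_{ij}$ with $j\in D^c$ and $j\le i$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $\Var\,g\le\sum_iE(g-g^{(i)})_+^2$. A set witnessing $\mathcal C$ that avoids $i$ is unaffected by the resampling. Hence
\[
(g-g^{(i)})_+\le P(\mathcal C\mbox{ occurs and every witness contains }i\mid Z_D,Z_{D^c}).
\]
Introduce a copy $\tilde D$ of $D$, with the same block and with independent entries joining it to $D^c$. Squaring and summing over $i$ gives $\Var\,g\le mP(\mathcal J)$. Here $\mathcal J$ is the event that some high set $S\subset D\cup D^c$ meeting $D$ intersects some high set $\tilde S\subset\tilde D\cup D^c$ meeting $\tilde D$.

Write $\kappa=\kappa_*$. Except with probability $p^{-c\kappa}$, all subsets of $D^c$ of size at most $m$ are $\kappa$-tame, and $\mathcal E(A,\kappa)$ holds in $\tilde D\cup D^c$ for every $A\subset\tilde D$. On this event, let $\tilde S$ be high, with $A=\tilde S\cap\tilde D\ne\emptyset$ and $r=m-|A|\ge1$. For a large constant $C_1$, some net vector on $\tilde S$ must satisfy
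\begin{equation}\label{costly}
\tfrac12\sum_{j\le r}X_j^2\ge(r-C_1\kappa)L .
\end{equation}
Otherwise Lemma \ref{opt}(a) applies with $(\ell_j)=(1+\kappa,1,\dots,1,1-(C_1+1)\kappa)$, or with $\ell_1=1-C_1\kappa$ if $r=1$. Lemma \ref{rec}(a) then gives $\lambda(\tilde S)\le\sqrt{(\gamma_m^2-\kappa)L}$, a contradiction.

Property \eqref{costly} depends only on $Z_{\tilde S}$. By \eqref{chi}, the expected number of sets with this property is at most $L^{Cm}p^{C_1\kappa}$. Condition on $Z_{\tilde S}$, and fix nonempty sets $A_1\subset D$ and $A_2\subset\tilde S\setminus\tilde D$, with $A_2$ $\kappa$-tame. A set $S$ with $S\cap D=A_1$ and $S\cap\tilde S=A_2$ shares with $\tilde S$ only the entries of $Z_{A_2}$. By (a), the probability that some such $S$ is high is at most $p^{-c_2}$. Thus
\[
P(\mathcal J)\le p^{-c\kappa}+L^{Cm}p^{C_1\kappa-c_2}.
\]
Choosing $\kappa_*$ small, and then $c_*$ small, proves the lemma. \eop

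\noindent{\it Proof of Lemma \ref{two}.} A given nonempty set lies in at most one peak. By \eqref{onetail}, for $0<\kappa\le1$ the expected number of peaks that are not $\kappa$-tame is at most
\begin{equation}\label{wild}
\sum_{k\le m}p^kP_k\big(\sqrt{(4k+\kappa)L}\,\big)\le L^{Cm}p^{-\kappa/4}.
\end{equation}
This proves the second assertion.

Let $S=[m]$ and write $Z_S=\lambda vv^T+R$, where $\lambda=\lambda(S)$, $|v|=1$ and $Rv=0$. By Weyl's formula, $(\lambda,v,R)$ has density
\begin{equation}\label{weyl}
c_m\det(\lambda-R)\,e^{-\lambda^2/4}\,I(R\prec\lambda),\qquad c_m\le C^m .
\end{equation}
The reference measure is Lebesgue measure in $\lambda$, the uniform law in $v$, and the GOE law on $v^\perp$ in $R$. The determinant is taken on $v^\perp$.

Let $\Pi=I-vv^T$, and let $v_{[r]}$ be the restriction of $v$ to its $r$ largest coordinates in absolute value. For a large absolute constant $K_0$, put
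\[
\Delta=K_0\,\Pi\Big(I+\sum_{r=1}^m\frac m{r^2}\,v_{[r]}v_{[r]}^T\Big)\Pi .
\]
Call $Z_S$ \emph{regular} if $\lambda>t$, $S$ is $K\ve$-tame, and
\[
\|R\|\le K\sqrt{m\ln L},\qquad |\tr\Delta R|\le K\|\Delta\|_F\sqrt{m\ln L}.
\]
Under the GOE law, the last two conditions fail with probability at most $L^{-cK^2m}$ for large $K$. Combine this with \eqref{weyl}, the Cauchy--Schwarz inequality and \eqref{wild}. For a large constant $K$, the expected number of irregular high peaks is $o(1)$.

Let $Z_S$ be regular. Then $\lambda^2=4(m+o(1))L$ and $\|R\|=o(\sqrt L)$. For $A\subset S$ with $|A|=k\ge1$, put $U_A=|v_A|^2$. Testing $Z_A$ on $v_A$ gives $\lambda(A)\ge\lambda U_A-\|R\|(1-U_A)$. By tameness,
\begin{equation}\label{poly}
U_A\le2\sqrt{k/m},\qquad 1-U_A\ge c(m-k)/m .
\end{equation}
In particular, $\|\Delta\|_F=O(\sqrt m)$ and $\tr\Delta=O(m)$.

Put $s=x/\theta$. The map $Z_S\mapsto Z_S+svv^T$ raises $\lambda$ by $s$ and raises every other $\lambda(S')$ by at most $s$. So it preserves peaks. At regular points it multiplies the density \eqref{weyl} by at least $e^{-x+o(1)}$. Hence
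\begin{equation}\label{up}
N(t+s)\ge(e^{-x}+o(1))N(t)-o(1).
\end{equation}

For the reverse inequality we use the map $Z_S\mapsto Z_S-sQ$, where $Q=vv^T+\Delta\succeq0$. It sends $(\lambda,v,R)$ to $(\lambda-s,v,R-s\Delta)$, which is a translation for each $v$. At regular points the determinant changes by a factor $\exp(O(sm/\lambda))=1+o(1)$. The Gaussian factors change by
\[
\exp\Big(\frac{2\lambda s-s^2}4+\frac s2\,\tr\Delta R-\frac{s^2}4\|\Delta\|_F^2\Big)=e^{x+O(\sqrt\ve)} .
\]

We claim that this map preserves regular peaks on the event $\bigcap_{A\subset S}\mathcal E(A,1/4)$, where the added vertices are taken outside $S$. This event is independent of $Z_S$ and fails with probability at most $p^{-1/5}$. Since $\binom pmP_m(t)\le L^{Cm}$, the claim gives $N(t)\ge(e^x+o(1))N(t+s)-o(1)$. Together with \eqref{up}, this proves \eqref{N1}.

Suppose the claim fails. Then there are an $m$-set $S'\ne S$ with $A=S\cap S'\neq\emptyset$ and a unit vector $w$ on $S'$ such that
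\[
H(w)-s\,w_A^TQw_A\ge\lambda-s,
\]
where $H$ refers to the original matrix. It suffices to prove $w_A^TQw_A\ge1$. Indeed, this gives $H(w)\ge\lambda$, so $S$ was not a peak.

Put $k=|A|$, $a=|w_A|^2$ and $q=\langle v,w\rangle^2\le aU_A$. We have $H(w_A)\le\lambda q+\|R\|(a-q)$. By \eqref{incr} and the Cauchy--Schwarz inequality,
\[
H(w)-H(w_A)\le2\sqrt{(1-a^2)(m-k+1/4)L}+L^{-3}.
\]
Since $H(w)\ge\lambda-s$, division by $\lambda$ yields
\[
1-o(1/m)\le q+o(m^{-1/2})(a-q)+\sqrt{(1-a^2)\,\frac{m-k+1/3}m}.
\]
We estimate the square root in two ways. It is at most $1-a^2/2-k/(3m)$, and also $1-a^2\le2(1-q)$. These give, respectively,
\begin{equation}\label{overlap}
q\ge\frac{a^2}4+\frac k{4m}\ge\frac a2\sqrt{\frac km},\qquad 1-q\le C\,\frac{m-k}m .
\end{equation}
Now
\[
w_A^TQw_A=q+K_0\Big[(a-q)+\sum_r\frac m{r^2}\langle v_{[r]},\Pi w_A\rangle^2\Big].
\]
We show that the bracket is at least $c(1-q)$, with $c$ absolute.

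If $k\ge2^{-19}m$, then $a-q\ge q(1-U_A)\ge c(1-q)$ by \eqref{poly} and \eqref{overlap}.

If $k<2^{-19}m$, take $2^{12}k\le r\le2^{13}k$. By \eqref{poly}, $|v_{[r]}|^2\le1/4$, and each coordinate of $v-v_{[r]}$ has square at most $2/\sqrt{rm}$. So \eqref{overlap} gives
\[
\langle v-v_{[r]},w\rangle^2\le\frac{2ka}{\sqrt{rm}}\le4\sqrt{\frac kr}\,q\le\frac q{16}.
\]
It follows that $|\langle v_{[r]},\Pi w_A\rangle|=\big|\langle v_{[r]},w\rangle-|v_{[r]}|^2\langle v,w\rangle\big|\ge\sqrt q/2$. The sum over these $r$ is at least $cmq/k\ge c$.

Taking $K_0$ large gives $w_A^TQw_A\ge1$ in both cases. \eop

\noindent{\it Proof of Lemma \ref{super}.} Let $c'$ be as in Lemma \ref{rec}(c). The event $\mathcal E(\emptyset,c'\ve_1)$ has probability tending to one. If $S$ contains no big vertex, then in \eqref{incr} with $A=\emptyset$ we have $X_1<\sqrt{2(1-\ve_1)L}$. Replace $X_1$ by its positive part, and apply Lemma \ref{opt}(b) with
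\[
(\ell_j)=(1-\ve_1,\ 1+(1+c')\ve_1,\ 1,\dots,1).
\]
By Lemma \ref{rec}(a) and (c), $\lambda(S)\le\sqrt{(\gamma_m^2-c\ve_1)L}<t$. This proves the second assertion.

Let $M(z)$ be the value of $M_1$ when $z_{11}$ is replaced by $z$. The function $M$ is convex, nondecreasing and independent of $z_{11}$. On $\mathcal E(\{1\},(1+c')\ve_1)$, Lemma \ref{opt}(a) and the same calculation give
\begin{equation}\label{Mzero}
M(z_0)<t.
\end{equation}

Put $d=\ve_1^{1/4}$. Use $\mathcal E(\{1\},d^2)$ for the upper bound and \eqref{greedy} for the lower bound. Except with probability $p^{-d^2/2}$,
\begin{equation}\label{four}
M(\mu\sqrt L)=\sqrt L\,\big[h(\mu)+O(d^2/\sqrt m)\big]\quad\mbox{for }\mu=\gamma_1\pm d,\ \gamma_1\pm2d .
\end{equation}
Let $\mathcal G$ be the intersection of the events just used. It is independent of $z_{11}$, and \eqref{Eevent} gives
\[
pP(1\mbox{ is big})\,P(\mathcal G^c)\le L^{Cm}p^{-c'\ve_1}+p^{\ve_1-d^2/2}\to0 .
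\]

On $\mathcal G$, convexity, \eqref{four} and Lemma \ref{rec}(b) show that all slopes of $M$ on $[(\gamma_1-d)\sqrt L,(\gamma_1+d)\sqrt L]$ equal $h'(\gamma_1)(1+O(d))$. The image of this interval contains $t$ and $t+x/\theta$. Hence, uniformly on $\mathcal G$,
\[
M^{-1}(t)=(1+o(1))\sqrt{2\xi L},\qquad M^{-1}(t+x/\theta)-M^{-1}(t)=(x+o(1))\sqrt{\xi/(2L)} .
\]
By \eqref{Mzero}, $M^{-1}(t)>z_0$. Therefore, for $u=t$ and $u=t+x/\theta$,
\[
N(u)=pE\big[\bar\Phi\big(M^{-1}(u)/\sqrt\xi\big);\mathcal G\big]+o(1).
\]
The ratio of the two integrands is $e^{-x}+o(1)$, uniformly on $\mathcal G$. This proves \eqref{N1}. \eop

\noindent{\it Proof of Lemma \ref{soft}.} Let $\pi_S$ be the probability weights proportional to $e^{\beta\lambda(S)}$, and put $\Xi=\beta^{-1}\ln\sum_Se^{\beta\lambda(S)}$. Regard these as functions of the standardized entries $g$ of $Z$. Each $\lambda(S)$ is convex, Lipschitz and homogeneous of degree one. So the distributional Laplacian of $\Xi$ is at least $\frac\beta2\sum_{S,S'}\pi_S\pi_{S'}|\nabla\lambda(S)-\nabla\lambda(S')|^2$. Gaussian integration by parts gives
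\begin{equation}\label{ibp}
\frac\beta2\,E\sum_{S,S'}\pi_S\pi_{S'}|\nabla\lambda(S)-\nabla\lambda(S')|^2\le E\langle g,\nabla\Xi\rangle=E\sum_S\pi_S\lambda(S)\le ET\le C\sqrt{mL}.
\end{equation}
The last inequality follows from a union bound over the nets.

The sets with $\lambda(S)<T-2mL/\beta$ have total weight at most $p^{-m}$. With probability tending to one, all other sets satisfy $\lambda(S)^2=(\gamma_m^2+o(1))L$. Also with probability tending to one, $\max_i|z_{ii}|\le C\sqrt L$, and every $(m-1)$-set has top eigenvalue at most $\sqrt{(\gamma_{m-1}^2+o(1))L}$; see \eqref{onetail} and Lemma \ref{loc}.

Since $\gamma_m^2-\gamma_{m-1}^2\ge4$, inequality \eqref{remove} shows that the top eigenvector of each of these other sets has $v_i^2\ge c/m$ at all its vertices. For two such sets and $i\in S\setminus S'$, the off-diagonal entries in row $i$ give
\[
|\nabla\lambda(S)-\nabla\lambda(S')|^2\ge4v_i^2(1-v_i^2)\ge c/m .
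\]
As $m\sqrt{mL}/\beta\to0$, \eqref{ibp} implies $\sum_S\pi_S^2\to1$ in probability. So $\max_S\pi_S\ge1/2$ with probability tending to one. In that case $T\le\Psi_\beta(Z)\le T+\beta^{-1}\ln(2m)=T+o(1/\theta)$. \eop

\noindent{\it Proof of Lemma \ref{lind}.} Write $\hat W'=n^{-1/2}\sum_kY_k$, where $Y_k=y_ky_k^T-I$ and $y_k^T$ is row $k$ of $X'$. Write $Z=n^{-1/2}\sum_kZ_k$, with $Z_k$ independent copies of $Z$. We replace $Y_k$ by $Z_k$ one at a time in $G(M)=g(\theta(U(M)-b))$.

Duhamel's formula and H\"older's inequality give
\[
|D^r\tr e^M[Y^1,\dots,Y^r]|\le\prod_j\|Y^j\|\cdot\tr e^M .
\]
For $\beta'\in\{\beta,2\beta\}$, let $\langle\cdot\rangle_{\beta',M}$ denote the average over $S$ with weights proportional to $\tr e^{\beta'M_S}$. Since $\theta\le\beta$,
\[
|D^rG(M)[Y,\dots,Y]|\le C_g\beta^r\sum_{\beta'}\langle\|Y_S\|^r\rangle_{\beta',M},\qquad r\le3 .
\]
Similarly, the absolute values of all second partial derivatives of $G$ have sum at most $C_g\beta^2m^4$.

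We have $\|E(Y_k)_S\|\le Cme_a/a^2$. The mixed second moments of the entries of $Y_k$ differ from those of $Z_k$ by at most $Ce_a$. Summed over $k$, the first two orders of Taylor's formula thus contribute the terms containing $e_a$.

For the remainder, let $0\le s\le1$. Passing from $M$ to $M+sY/\sqrt n$ multiplies $\tr e^{\beta'M_S}$ by a factor between $e^{-2\tau\|Y_S\|}$ and $e^{2\tau\|Y_S\|}$. Jensen's inequality and Chebyshev's association inequality give
\[
\langle\|Y_S\|^3\rangle_{\beta',M+sY/\sqrt n}\le\langle\|Y_S\|^3e^{2\tau\|Y_S\|}\rangle_{\beta',M}\,\langle e^{2\tau\|Y_S\|}\rangle_{\beta',M}\le\langle\|Y_S\|^3e^{4\tau\|Y_S\|}\rangle_{\beta',M}.
\]
In each replacement, $M$ is independent of the summand $Y$. So the expectation of the right side is $E\|Y_S\|^3e^{4\tau\|Y_S\|}$ for one fixed $S$. For $Y=Z_k$ this is at most $Cm^3$, as $\tau\le1/m$. For $Y=Y_k$, the bound $\|Y_S\|\le1+\sum_{i\in S}y_{ki}^2$ shows that it is at most $Cm^3E((1+y^6)e^{4\tau y^2})(Ee^{4\tau y^2})^m$. Multiplying by $n\tau^3$ completes the proof. \eop

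\noindent{\it Proof of Lemma \ref{boost}.} Assume $d_1\ge K\sqrt L$. Then $z_{11}+d_1\ge(K-1)\sqrt L$ with probability tending to one, and the other $d_i$ can only increase $T$. For $\xi\ge2$, the claim follows from \eqref{greedy} and Lemma \ref{rec}(a), with $\mu$ a constant slightly larger than $\gamma_1$.

Let $\xi<2$ and $u=m^{-1/2}$. Split the other vertices into $m-1$ groups of nearly equal size. For a set $B$ containing one vertex from each group, put
\[
Y_B=H\Big(\sqrt u\,e_1+\sqrt{\tfrac{1-u}{m-1}}\sum_{j\in B}e_j\Big)-uz_{11}.
\]
Its variance is $V_0=4u(1-u)+(1-u)^2\sigma_{m-1}^2$, so $(m-1)V_0\ge2m-6$. If $|B\cap B'|=k$, then $\mathrm{Cov}(Y_B,Y_{B'})\le kV_0/(m-1)$, because $\sigma_k$ increases with $k$.

Slepian's inequality \cite[Chapter 13]{BLM} says that, for centered Gaussian vectors with equal variances, smaller covariances give a stochastically larger maximum. We compare $Y_B$ with $\sqrt{V_0/(m-1)}\sum_{j\in B}g_j$, where the $g_j$ are independent standard normal variables. With probability tending to one,
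\[
\max_BY_B\ge\sqrt{(m-1)V_0}\,\sqrt{2L-C\ln L}\ge\Big(2\sqrt m-\frac C{\sqrt m}\Big)\sqrt L .
\]
Hence $T(Z+\diag(d))\ge(2\sqrt m+(K-1-C)/\sqrt m)\sqrt L$. Since $\gamma_m\le2\sqrt m$, any $K\ge C+2$ suffices. \eop

\begin{thebibliography}{99}
\bibitem{AGG} Arratia, R., Goldstein, L. and Gordon, L. (1989). Two moments suffice for Poisson approximations: the Chen--Stein method. {\it Ann. Probab.} {\bf 17}, 9--25.
\bibitem{BLM} Boucheron, S., Lugosi, G. and Massart, P. (2013). {\it Concentration Inequalities}. Oxford University Press.
\bibitem{CJL} Cai, T. T., Jiang, T. and Li, X. (2021). Asymptotic analysis for extreme eigenvalues of principal minors of random matrices. {\it Ann. Appl. Probab.} {\bf 31}, 2953--2990.
\bibitem{Chatterjee} Chatterjee, S. (2005). A simple invariance theorem. arXiv:math/0508213.
\bibitem{CCK} Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. {\it Ann. Statist.} {\bf 41}, 2786--2819.
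\bibitem{Derrida} Derrida, B. (1985). A generalization of the random energy model which includes correlations between energies. {\it J. Physique Lett.} {\bf 46}, 401--407.
\bibitem{DY} Ding, X. and Yang, F. (2018). A necessary and sufficient condition for edge universality at the largest singular values of covariance matrices. {\it Ann. Appl. Probab.} {\bf 28}, 1679--1738.
\bibitem{DJPY} Dong, Z., Jiang, T., Pham, T. and Yao, J. (2026). Extreme principal minors of Wishart and deformed GOE matrices. arXiv:2608.13154.
\bibitem{Ehrhard} Ehrhard, A. (1983). Sym\'etrisation dans l'espace de Gauss. {\it Math. Scand.} {\bf 53}, 281--301.
\bibitem{FTWY} Feng, R., Tian, G., Wei, D. and Yao, D. (2022). Principal minors of Gaussian orthogonal ensemble. arXiv:2205.05732.
\bibitem{HKF} Hu, J., Keita, S. and Fu, K. (2023). Extreme eigenvalues of principal minors of random matrix with moment conditions. arXiv:2306.08335.
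\bibitem{Ingster} Ingster, Yu. I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. {\it Math. Methods Statist.} {\bf 6}, 47--69.
\bibitem{JQ} Jiang, T. and Qi, Y. (2024). Largest eigenvalues of principal minors of deformed Gaussian orthogonal ensembles and Wishart matrices. arXiv:2410.15160.
\end{thebibliography}

\end{document}
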